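\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hd}{\mathscr{H}^d}
\newcommand{\Hfp}{\mathscr{H}^d_{\mathrm{fp}}}
\newcommand{\hqe}{\mathrm{Hqe}}
\newcommand{\lquot}{/^{\mathbb{L}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
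\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cocone}{Cocone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{A Short Proof of the Higher Koenig--Zhu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki proved that the DG-quotient of a stable DG-category by a
$(d+1)$-cluster tilting subcategory $\sC$ is an abelian $d$-truncated
DG-category with enough projectives and injectives, and identified it with a
category of finitely presented $d$-extended modules. We give a short proof of
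both statements in their original generality. The main point is that
$d$-monomorphisms in the quotient are detected by morphisms out of $\sC[-d]$,
which can be computed by counting degrees in Drinfeld's construction. In the
appendix, we derive the underlying Morita theorem directly from the axioms, by
dimension shifting.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Cluster tilting subcategories provide a passage from triangulated categories
to module categories. After work of Buan--Marsh--Reiten \cite{BMR07} and
Keller--Reiten \cite{KR07}, Koenig and Zhu \cite{KZ08} showed that $\cT/[\cC]$
is abelian for every $2$-cluster tilting subcategory $\cC$ of a triangulated
category $\cT$.

Mochizuki \cite{Moc26} extended this theorem to $(d+1)$-cluster tilting
subcategories. In that extension, $\cT$ is enhanced by a stable DG-category in
the sense of Chen \cite{Che23}, the ideal quotient by a DG-quotient, and abelian
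categories are replaced by the abelian $d$-truncated DG-categories of
\cite{Moc25}. The purpose of this paper is to give a simpler proof of the main
theorem \cite[Theorem~0.1]{Moc26}, which reads as follows.

\begin{theorem}[$=$ Theorem~\ref{thm:abelian} $+$ Proposition~\ref{prop:proj}]
\label{thm:A}
Suppose that $\sC$ is a $(d+1)$-cluster tilting DG-subcategory of an essentially
small, locally $K$-projective stable DG-category $\sT$, and write
$Q\colon\sT\to\sT\lquot\sC$ for the DG-quotient. Then $\sT\lquot\sC$ is abelian
$d$-truncated, and has enough projectives and enough injectives. Up to
isomorphism, the projectives are the direct summands of the objects $Q(C[-d])$,
and the injectives are the direct summands of the objects $Q(C[d])$, where
$C\in\sC$.
\end{theorem}

We also give a direct proof of the accompanying Morita theorem
\cite[Theorem~0.2]{Moc26}, whose finite-length case is due to Plogmann
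\cite{Plo26}.

\begin{theorem}[$=$ Theorem~\ref{thm:morita}]
\label{thm:B}
If $\sB$ is a progenerating subcategory of an essentially small, locally
$K$-projective abelian $d$-truncated DG-category $\sA$, then the restricted
Yoneda functor identifies $\sA$, up to quasi-equivalence, with the DG-category
$\Hfp(\sB)$ of finitely presented $d$-extended modules.
\end{theorem}

Together they give the description of the quotient in
\cite[Theorem~2.20, Corollary~2.21]{Moc26}.

\begin{cor}[$=$ Theorem~\ref{thm:modules}]
In Theorem~\ref{thm:A}, we have $\sT\lquot\sC\cong\Hfp(\tau^{>-d}\sC)$ in
$\hqe$. If $H^0(\sC)=\add M$, then $\tau^{>-d}\sC$ may be replaced by the
DG-algebra $\tau^{>-d}\End_{\sT}(M)$.
\end{cor}

The essential step in Theorem~\ref{thm:A} is the following implication. If
$X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$ is a triangle in $\cT=H^0(\sT)$ and
$Qf$ is a $d$-monomorphism, then every morphism from an object $C\in\sC$ to $Z$
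factors through $g$. In \cite[Lemmas~2.4, 2.5, Proposition~2.7]{Moc26}, this is
obtained by determining when iterated loop objects vanish, computing kernels by
homotopy cartesian squares, and applying the octahedral axiom. We obtain it from
the single formula
\[
H^{1-d}(\sT\lquot\sC)\bigl(Q(C[-d]),QX\bigr)\cong\cT(C,X[1]).
\]
By definition, a $d$-monomorphism induces an injection on the left-hand side.
Hence $\cT(C,f[1])$ is injective, that is, $\cT(C,g)$ is surjective. The formula
itself is a case of \cite[Proposition~2.15]{Moc26}, where it comes after the
main theorem and serves to describe the projectives. Our observation is that it
can be proved first, and then does the work of the three steps above. We read
it off from Drinfeld's explicit Hom-complexes \cite{Dri04}, along with the other
properties of $Q$ that we need, so no recollement of derived categories is
required either.

The proof of Theorem~\ref{thm:B} in \cite{Moc26} develops iterated cokernels and
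presents both sides as DG-quotients of a category of $(d+1)$-term complexes. It
relies on the factorization theorem of \cite{Moc25} and on the embedding theorem
\cite[Theorem~5.4]{Plo26}, which in turn rests on work of Stefanich
\cite{Ste23}. Our proof uses none of these. It is modelled on the classical
argument for abelian categories with enough projectives (cf.\ \cite{Fre66}), and
needs only the five lemma and truncations of DG-modules.

Related results are known for the underlying ordinary categories.
Mochizuki--Nakaoka--Ogawa \cite{MNO26} construct compatible pretriangulated and
extriangulated structures on hearts of higher cotorsion pairs, which include
$\cT/[\cC]$. Le and Zhu \cite{LZ26} identify $\cT/[\add M]$ with an extended
module category in the Hom-finite case, by comparing presilting intervals. These
results concern homotopy categories, whereas the statements above concern the
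DG-quotient itself.

Besides standard homological algebra, we use two cited results: Drinfeld's
construction (Fact~\ref{fact:drinfeld}) and Chen's description of the
triangulated structure on $H^0(\sT)$ (Fact~\ref{fact:stable}). No result of
\cite{Moc25} or \cite{Moc26} is assumed.

\section{Preliminaries}

\subsection{Conventions}
We fix a commutative ring $k$ and an integer $d\geq1$. DG-categories are
$k$-linear and small in a suitable universe, and $\hqe$ is the localization of
their category at the quasi-equivalences. We write $\cA,\cC,\cT,\dots$ for the
homotopy categories of $\sA,\sC,\sT,\dots$, and $\partial$ for differentials. A
\emph{closed morphism} is a cocycle of degree $0$. Two morphisms $g,g'$ of $\cA$
are \emph{isomorphic} if $g'=bga$ with $a,b$ invertible.

A DG-category $\sA$ is \emph{additive} if $\cA$ is additive. It is
\emph{locally $K$-projective}, \emph{connective} or \emph{$d$-truncated} if its
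Hom-complexes are, respectively, $K$-projective over $k$, acyclic in degrees
$>0$, or acyclic in degrees $\leq-d$. For connective $\sA$, the derived category
$\cD(\sA)$ of right DG-modules has its standard $t$-structure, for which we use
the notation $\cD^{\leq n}$, $\cD^{>n}$, $\tau^{\leq n}$, $\tau^{>n}$. In a
triangulated category, $\mathcal X*\mathcal Y$ is the class of objects $E$
admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and
$Y\in\mathcal Y$. The operation $*$ is associative.

\subsection{DG-quotients}

\begin{fact}[{\cite[\S3]{Dri04}, \cite{Tab10}}]
\label{fact:drinfeld}
Let $\sC$ be a full DG-subcategory of a locally $K$-projective DG-category
$\sT$. The DG-quotient $\sA=\sT\lquot\sC$ is obtained by freely adjoining to
$\sT$, for each $C\in\sC$, an endomorphism $\varepsilon_C$ of degree $-1$ with
$\partial\varepsilon_C=\id_C$.
\end{fact}

We always use this model. Thus $\sA$ has the same objects as $\sT$, and $Q$ is
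the inclusion. The number of letters $\varepsilon$ defines an exhaustive
increasing filtration of $\sA(W,X)$ by subcomplexes, with $\gr_0=\sT(W,X)$ and
\begin{equation}\label{eq:gr}
\gr_n=\bigoplus_{C_1,\dots,C_n\in\sC}
\bigl(\sT(C_n,X)\otimes_k\sT(C_{n-1},C_n)\otimes_k\dots\otimes_k\sT(W,C_1)\bigr)[n]
\qquad(n\geq1).
\end{equation}
The factors are $K$-projective, so these are derived tensor products. The
filtration splits as a filtration of graded modules, so $\sA$ is again locally
$K$-projective. Finally, \eqref{eq:gr} is compatible with composition by
morphisms of $\sT$. It therefore remains valid when $X$ is a twisted complex over
$\sT$.

\subsection{Kernels and cokernels in connective DG-categories}
Let $\sA$ be an additive connective DG-category.

\begin{definition}[\cite{Che23}]
A \emph{$3$-term complex} $\xi=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ consists of
closed morphisms $f,g$ and a morphism $h\in\sA(X,Z)^{-1}$ with
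$\partial h=-gf$; we omit $h$ from the notation. For each $W\in\sA$, it induces
maps of complexes
\[
\sA(W,X)\to\Cocone\sA(W,g),\qquad \sA(Z,W)\to\Cocone\sA(f,W).
\]
We call $\xi$ \emph{left exact}, and $X$ a \emph{kernel} of $g$, if the first map
is bijective on $H^i$ for all $W$ and all $i\leq0$. The same condition on the
second map defines \emph{right exact} complexes and \emph{cokernels}.
\emph{Exact} means left and right exact.
\end{definition}

A left exact complex thus gives exact sequences
\begin{equation}\label{eq:les}
H^{i-1}\sA(W,Y)\to H^{i-1}\sA(W,Z)\to H^i\sA(W,X)\to H^i\sA(W,Y)\to H^i\sA(W,Z)
\end{equation}
for all $i\leq0$, and a right exact complex gives the dual sequences.

For fixed $g$, the pair $(f,h)$ is the same thing as a closed morphism
$X\to\Cocone g$ of twisted complexes. Its cone is the total twisted complex
$|\xi|$, with terms $X[1]$, $Y$ and $Z[-1]$; it is also the cocone of
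$\Cone f\to Z$. Since $\sA$ is connective, the long exact cohomology sequences
show that
\begin{equation}\label{eq:tot}
\begin{aligned}
\xi\text{ is left exact}&\iff H^i\sA(W,|\xi|)=0\text{ for all $W$ and all $i\leq0$},\\
\xi\text{ is right exact}&\iff H^i\sA(|\xi|,W)=0\text{ for all $W$ and all $i\leq0$}.
\end{aligned}
\end{equation}
We use the uniqueness of kernels in the following form.

\begin{lemma}\label{lem:unique}
Let $g,g'$ be closed morphisms which are isomorphic in $\cA$, and let $\xi$ be a
left exact complex ending with $g$. Then there is a left exact complex ending
with $g'$, and any such complex is exact if and only if $\xi$ is exact. The dual
statement also holds.
\end{lemma}
\begin{proof}
Regard twisted complexes as objects of $\cD(\sA)$. Left exactness of $\xi$ says
that $X\to\Cocone g\to|\xi|$ is the truncation triangle, with
$X\cong\tau^{\leq0}\Cocone g$ and $|\xi|\cong\tau^{>0}\Cocone g$. Composing with
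an isomorphism $\Cocone g\cong\Cocone g'$ gives a left exact complex ending with
$g'$. Every such complex $\xi'$ has $|\xi'|\cong|\xi|$, so the last assertion
follows from \eqref{eq:tot}.
\end{proof}

\subsection{Stable and abelian \texorpdfstring{$d$}{d}-truncated DG-categories}

\begin{definition}[{\cite[Definition~6.1]{Che24a}}]
An additive connective DG-category is \emph{stable} if all closed morphisms have
kernels and cokernels, and left and right exactness of $3$-term complexes are
equivalent.
\end{definition}

\begin{fact}[{\cite[Theorem~6.5]{Che24a}, \cite[Proposition~3.26]{Che24b}}]
\label{fact:stable}
A stable DG-category $\sT$ is quasi-equivalent to $\tau^{\leq0}\sS$ for a
pretriangulated DG-category $\sS$. In particular, $\cT$ is triangulated, every
exact complex $X\to Y\to Z$ extends to a triangle $X\to Y\to Z\to X[1]$, and
there are natural isomorphisms $H^i\sT(X,Y)\cong\cT(X,Y[i])$ for $i\leq0$.
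\end{fact}

\begin{definition}[\cite{IY08}]
A full DG-subcategory $\sC$ of a stable DG-category $\sT$ is
\emph{$(d+1)$-cluster tilting} if $\cC$ is functorially finite in $\cT$ and
\[
\cC=\{X\mid\cT(\cC,X[i])=0\text{ for }1\leq i\leq d\}
=\{X\mid\cT(X,\cC[i])=0\text{ for }1\leq i\leq d\}.
\]
A closed morphism $g$ is \emph{$\cC$-epic} if $\cT(C,g)$ is surjective for all
$C\in\cC$.
\end{definition}

\begin{definition}[{\cite[Definition~3.12]{Moc25}}]
\label{def:abelian}
Let $\sA$ be additive, connective and $d$-truncated. A closed morphism $f$ is a
\emph{$d$-monomorphism} if $H^{1-d}\sA(W,f)$ is injective for all $W$, and a
\emph{$d$-epimorphism} if $H^{1-d}\sA(f,W)$ is injective for all $W$. (The
further conditions in degrees $\leq-d$ imposed in \cite{Moc26} are vacuous here.)
We call $\sA$ \emph{abelian $d$-truncated} if
\begin{enumerate}
\item[(A1)] all closed morphisms have kernels and cokernels;
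\item[(A2)] every right exact complex starting with a $d$-monomorphism is exact;
\item[(A3)] every left exact complex ending with a $d$-epimorphism is exact.
\end{enumerate}
In this case, an object $P$ is \emph{projective} if $\cA(P,g)$ is surjective for
every $d$-epimorphism $g$. There are \emph{enough projectives} if every object
is the target of a $d$-epimorphism from a projective. Injectives are defined
dually.
\end{definition}

\begin{remark}\label{rem:mono}
If $\sA$ is $d$-truncated, then \eqref{eq:les} with $i=1-d$ shows that every left
exact complex starts with a $d$-monomorphism. Dually, every right exact complex
ends with a $d$-epimorphism. In the abelian case, the $d$-epimorphisms are
therefore precisely the last morphisms of exact complexes. So our projectives
are those of the exact structure used in \cite{Moc26}.
\end{remark}

\section{Main results}

Let $\sT$ and $\sC$ be as in Theorem~\ref{thm:A}, and put $\sA:=\sT\lquot\sC$.
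Passing to opposite categories preserves this setting and exchanges $[1]$ with
$[-1]$, so each statement below has a dual.

\subsection{From Drinfeld's filtration to the abelian structure}

The next lemma contains all that we need about the Hom-complexes of $\sA$. Its
three parts correspond to \cite[Propositions~1.16, 2.15 and Lemma~2.1]{Moc26}.

\begin{lemma}\label{lem:Q}
The following statements hold.
\begin{enumerate}
\item $\sA$ is connective and $\cA=\cT/[\cC]$. In particular, $\sA$ is additive.
\item If $P\in\cC[-d]$, then $Q\colon H^i\sT(P,X)\to H^i\sA(P,X)$ is bijective
for all $X$ and all $i>-d$.
\item If $\xi=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ is exact in $\sT$ and $g$ is
$\cC$-epic, then $Q\xi$ is left exact in $\sA$.
\end{enumerate}
\end{lemma}
\begin{proof}
We inspect \eqref{eq:gr} three times.

(1) Since $\sT$ is connective, $\gr_n\in\cD^{\leq-n}(k)$. Hence $\sA$ is
connective, and $\cA(W,X)$ is the cokernel of the connecting map
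\[
H^{-1}(\gr_1)=\bigoplus_{C\in\sC}\cT(C,X)\otimes_k\cT(W,C)\longrightarrow\cT(W,X).
\]
This map is composition, because $\partial(b\,\varepsilon_C\,a)=ba$ for closed
morphisms $a,b$.

(2) Take $W=P$ and look at the last factor. For $-d<i\leq0$, we have
$H^i\sT(P,C_1)\cong\cT(P[d],C_1[d+i])=0$. So this factor lies in
$\cD^{\leq-d}(k)$, and $\gr_n\in\cD^{\leq-d-1}(k)$ for all $n\geq1$. Thus
$\sA(P,X)/\sT(P,X)\in\cD^{\leq-d-1}(k)$, which gives the claim.

(3) Replace $X$ by $|\xi|$ in \eqref{eq:gr} and look at the first factor
$\sT(C_n,|\xi|)$. Its cohomology vanishes in degrees $\leq0$ by \eqref{eq:tot},
and in degrees $\geq2$ by connectivity. In degree $1$, it is the cokernel of
$\cT(C_n,g)$, which is zero. Hence $\gr_n$ is acyclic for all $n\geq1$, and
$\sT(W,|\xi|)\to\sA(W,|Q\xi|)$ is a quasi-isomorphism. Now apply \eqref{eq:tot}.
\end{proof}

The following lemma comes from the usual approximation arguments; compare
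\cite{BM94}, \cite[Theorem~3.1]{IY08} and \cite[Proposition~2.3]{Moc26}.

\begin{lemma}\label{lem:approx}
The following statements hold.
\begin{enumerate}
\item Every morphism of $\cA$ is isomorphic to the last morphism of a left exact
complex $Q\xi$, where $\xi$ is exact in $\sT$.
\item $\cT=\cC*\cC[1]*\dots*\cC[d]$, and $\sA$ is $d$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift the morphism to $Y\to Z$ in $\cT$, and add a right $\cC$-approximation
$C\to Z$. The resulting morphism $Y\oplus C\to Z$ is $\cC$-epic, and is
isomorphic in $\cA$ to the given one. Take its kernel in $\sT$ and apply
Lemma~\ref{lem:Q}(3).

(2) Starting from any object $X_0$, choose exact complexes
$X_{j+1}\to C_j\to X_j$ in $\sT$ ending with right $\cC$-approximations, for
$0\leq j<d$. Their triangles give
\[
\cT(\cC,X_{j+1}[1])=0,\qquad
\cT(\cC,X_{j+1}[i+1])\cong\cT(\cC,X_j[i])\quad(1\leq i<d).
\]
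Hence $\cT(\cC,X_d[i])\cong\cT(\cC,X_{d-i+1}[1])=0$ for $1\leq i\leq d$. It
follows that $X_d\in\cC$ and $X_0\in\cC*\dots*\cC[d]$. By Lemma~\ref{lem:Q}(3),
the chosen complexes are left exact in $\sA$, where $C_j$ and $X_d$ are
contractible. So \eqref{eq:les} gives
$H^{i-d}\sA(W,X_0)\cong H^i\sA(W,X_d)=0$ for all $i\leq0$.
\end{proof}

We come to the key step.

\begin{proposition}\label{prop:key}
For an exact complex $\xi=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ in $\sT$, the
following are equivalent.
\begin{enumerate}
\item[(a)] $Qf$ is a $d$-monomorphism.
\item[(b)] $\cT(C[-1],f)$ is injective for all $C\in\cC$.
\item[(c)] $Q\xi$ is left exact.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b): By Lemma~\ref{lem:Q}(2) and Fact~\ref{fact:stable}, the map
$H^{1-d}\sA(C[-d],Qf)$ is isomorphic to $\cT(C[-1],f)$.

(b)$\Rightarrow$(c): The exact sequence
$\cT(C,Y)\to\cT(C,Z)\to\cT(C,X[1])\to\cT(C,Y[1])$ shows that $g$ is $\cC$-epic.
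Apply Lemma~\ref{lem:Q}(3).

(c)$\Rightarrow$(a): This is Remark~\ref{rem:mono}.
\end{proof}

\begin{theorem}\label{thm:abelian}
The DG-category $\sA=\sT\lquot\sC$ is abelian $d$-truncated.
\end{theorem}
\begin{proof}
It is additive, connective and $d$-truncated by Lemmas~\ref{lem:Q}(1)
and~\ref{lem:approx}(2). Axiom (A1) follows from Lemmas~\ref{lem:approx}(1)
and~\ref{lem:unique} and their duals. By the duals of the same two lemmas, it
suffices to check (A2) for right exact complexes of the form $Q\xi$ with $\xi$
exact in $\sT$. For these, it is the implication (a)$\Rightarrow$(c) of
Proposition~\ref{prop:key}. Axiom (A3) is dual.
\end{proof}

\begin{proposition}\label{prop:proj}
Every object of $\cC[-d]$ is projective in $\sA$, and every object of $\sA$ is
the target of a $d$-epimorphism from an object of $\cC[-d]$. Hence $\sA$ has
enough projectives, and they are the direct summands in $\cA$ of objects of
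$\cC[-d]$. Dually, $\sA$ has enough injectives, and they are the direct summands
in $\cA$ of objects of $\cC[d]$.
\end{proposition}
\begin{proof}
Every closed morphism $g$ of $\sT$ is the last morphism of an exact complex. So
the dual of Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:epi}
Qg\text{ is a $d$-epimorphism}\iff
\cT(g,C[1])\text{ is injective for all }C\in\cC.
\end{equation}
As in \cite[Proposition~2.12]{Moc26}, we use the subcategory
$\cN:=\cC[1-d]*\dots*\cC$. Lemma~\ref{lem:approx}(2) and the vanishing of
$\cT(\cC,\cC[i])$ for $1\leq i\leq d$ give
\[
\cT=\cC[-d]*\cN=\cN*\cC[1],\qquad \cT(\cC[-d],\cN)=0=\cT(\cN,\cC[1]).
\]

Let $P\in\cC[-d]$. Any $d$-epimorphism is equal in $\cA$ to $Qg$ for some closed
morphism $g\colon Y\to Z$ of $\sT$. Choose triangles
\[
Y\xrightarrow{g}Z\xrightarrow{w}V\to Y[1],\qquad
N\to V\xrightarrow{v}C[1]\to N[1]\qquad(N\in\cN,\ C\in\cC).
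\]
Since $vwg=0$, we have $vw=0$ by \eqref{eq:epi}. So $w$ factors through $N$, and
$\cT(P,w)=0$. Thus $\cT(P,g)$ is surjective, and hence so is $\cA(P,Qg)$. This
proves that $P$ is projective.

Given any object $Z$, choose a triangle $P\xrightarrow{g}Z\to N\to P[1]$ with
$P\in\cC[-d]$ and $N\in\cN$. Since $\cT(N,\cC[1])=0$, the morphism $Qg$ is a
$d$-epimorphism by \eqref{eq:epi}. It splits in $\cA$ if $Z$ is projective.
Conversely, direct summands of projectives are projective.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{From the abelian structure to extended modules}

Let $\sB$ be a connective $d$-truncated DG-category, and $\sD(\sB)$ the
DG-category of $K$-projective right DG-modules over it. Write
$\add\sB\subset\cD(\sB)$ for the direct summands of finite direct sums of
representable modules, and put
\[
\cK_n:=(\add\sB)*(\add\sB)[1]*\dots*(\add\sB)[n].
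\]

\begin{definition}[\cite{Moc26}]\label{def:fp}
The DG-category $\Hd(\sB)$ of \emph{$d$-extended modules} is the full
DG-subcategory of the connective cover $\tau^{\leq0}\sD(\sB)$ on the objects of
$\cD^{\leq0}\cap\cD^{>-d}$. Such a module is \emph{finitely presented} if it is
isomorphic to $\tau^{>-d}L$ for some $L\in\cK_d$. These modules form the full
DG-subcategory $\Hfp(\sB)$.
\end{definition}

The variants of finite presentation used in \cite{Moc26} are compared in
Remark~\ref{rem:fp}.

A DG-functor from a locally $K$-projective DG-category to DG-modules over $\sB$
is a bimodule. A semi-free resolution of this bimodule takes $K$-projective
values, and so is a DG-functor to $\sD(\sB)$. Its class in $\hqe$ depends only on
the quasi-isomorphism class of the bimodule \cite{Toe07}. If the source is
connective, applying $\tau^{\leq0}$ gives a morphism to $\tau^{\leq0}\sD(\sB)$.
We make these replacements without further mention.

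To form truncations of DG-categories, we assume in this subsection that the
Hom-complexes of $\sT$, and hence those of $\sA$, are zero in positive degrees.
This is achieved by replacing $\sT$ with a semi-free resolution of
$\tau^{\leq0}\sT$ generated in degrees $\leq0$. Let $\sM\subset\sC$ be a full
DG-subcategory with $\add\cM=\cC$, such as $\sC$ itself or a single cluster
tilting object. Let $\sP\subset\sT$ be the full DG-subcategory on the objects
$M[-d]$ with $M\in\sM$. By Fact~\ref{fact:stable}, the shift identifies $\sM$
with $\sP$ in $\hqe$.

\begin{theorem}\label{thm:modules}
There is an isomorphism
\[
G\colon\sT\lquot\sC\xrightarrow{\ \sim\ }\Hfp(\tau^{>-d}\sP)\cong\Hfp(\tau^{>-d}\sM)
\]
in $\hqe$ such that $G\circ Q$ is the functor
$F\colon X\mapsto\tau^{>-d}\sT(-,X)|_{\sP}$. In particular,
$\cT/[\cC]\simeq H^0\Hfp(\tau^{>-d}\sM)$.
\end{theorem}
\begin{proof}
Let $\sB\subset\sA$ be the full DG-subcategory on the objects of $\sP$. Split
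epimorphisms and composites of $d$-epimorphisms are $d$-epimorphisms, so $\sB$ is
progenerating by Proposition~\ref{prop:proj}. By Theorem~\ref{thm:morita} below,
$GX:=\sA(-,X)|_{\sB}$ defines an isomorphism $\sA\cong\Hfp(\sB)$. By
Lemmas~\ref{lem:Q}(2) and~\ref{lem:approx}(2), the DG-functors
\[
\tau^{>-d}\sP\xrightarrow{\ Q\ }\tau^{>-d}\sB\longleftarrow\sB
\]
are quasi-equivalences, and the corresponding natural maps of modules
$FX\to\tau^{>-d}GQX\leftarrow GQX$ are quasi-isomorphisms. The former identify
$\Hfp(\sB)$ with $\Hfp(\tau^{>-d}\sP)$, and the latter then identify $G\circ Q$
with $F$.
\end{proof}

\appendix

\section{Morita theory by dimension shifting}

In this appendix, $\sA$ is any essentially small, locally $K$-projective abelian
$d$-truncated DG-category. We fix a full DG-subcategory $\sB$ which is
\emph{progenerating}: its objects are projective, and each $X\in\sA$ is the
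target of a $d$-epimorphism from a finite direct sum $P$ of objects of $\sB$. By
(A1) and (A3), there is then an exact complex
\begin{equation}\label{eq:syz}
X'\to P\to X.
\end{equation}
Put $GX:=\sA(-,X)|_{\sB}\in\Hd(\sB)$, and write $\Hom$ for morphisms in
$\cD(\sB)$.

\subsection{Full faithfulness}

\begin{lemma}\label{lem:Gexact}
If $X\to Y\xrightarrow{g}Z$ is left exact, then
$GX\cong\tau^{\leq0}\Cocone Gg$. If it is exact, then $GX\to\Cocone Gg$ is a
quasi-isomorphism, so that there is a triangle $GX\to GY\to GZ\to GX[1]$.
\end{lemma}
\begin{proof}
The first assertion is the definition of left exactness, restricted to
$W\in\sB$. In the exact case, $H^0(Gg)$ is surjective because the objects of
$\sB$ are projective. Hence $\Cocone Gg\in\cD^{\leq0}$.
\end{proof}

The next proof is a standard d\'evissage; see \cite[\S2.1]{LZ26} for a
triangulated version.

\begin{proposition}\label{prop:ff}
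The map $\gamma^i_X\colon H^i\sA(X,Y)\to\Hom(GX,GY[i])$ induced by $G$ is
bijective for all $X,Y\in\sA$ and all $i\leq0$.
\end{proposition}
\begin{proof}
Fix $Y$. Both sides vanish for $i\leq-d$, since $GX\in\cD^{\leq0}$ and
$GY\in\cD^{>-d}$. Let $-d<i\leq0$, and assume inductively that $\gamma^{i-1}$ is
bijective for all objects. Given $X$, choose \eqref{eq:syz}. The DG-functor $G$
maps the exact sequence
\[
H^{i-1}\sA(P,Y)\to H^{i-1}\sA(X',Y)\to H^i\sA(X,Y)\to H^i\sA(P,Y)\to H^i\sA(X',Y)
\]
to the corresponding exact sequence of the triangle $GX'\to GP\to GX\to GX'[1]$.
The first two vertical maps are bijective by induction, and the fourth is
bijective by the Yoneda lemma. By the four lemma, $\gamma^i_X$ is injective. As
$X$ was arbitrary, $\gamma^i_{X'}$ is injective too. The five lemma now shows
that $\gamma^i_X$ is bijective.
\end{proof}

\subsection{The essential image}
Let $\cE\subset\cD(\sB)$ be the essential image of $G$.

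\begin{lemma}\label{lem:closure}
Let $u\colon M\to N$ be a morphism in $\cD(\sB)$ with $M,N\in\cE$, and let $V$ be
its cone.
\begin{enumerate}
\item $\tau^{\leq0}(V[-1])\in\cE$.
\item If $V\in\cD^{>-d}$, then $V\in\cE$.
\item In general, $\tau^{>-d}V\in\cE$.
\end{enumerate}
Moreover, $\cE$ is closed under direct summands.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:ff}, we may assume that $u=Gf$.

(1) Apply Lemma~\ref{lem:Gexact} to a kernel of $f$.

(2) For every $W\in\sA$, we have $\Hom(GW,V[-d])=0$, so $\Hom(GW,u[1-d])$ is
injective. By Proposition~\ref{prop:ff}, $f$ is a $d$-monomorphism. By (A1) and
(A2), it starts an exact complex, and Lemma~\ref{lem:Gexact} gives $V\in\cE$.

(3) Since $V\in\cD^{>-d-1}$, the module $U:=\tau^{\leq0}(V[-d])$ has cohomology
only in degree $0$. Applying (1) first to $u$, and then $d-1$ times to morphisms
of the form $0\to E$, we get $U\in\cE$. Applying (2) to $U[j]\to0$ for
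$0\leq j\leq d-2$, we get $U[d-1]\in\cE$. Now $U[d]=\tau^{\leq-d}V$, so the
octahedral axiom for $U[d-1]\to V[-1]\to M$ gives triangles
\[
U[d-1]\to M\to I\to U[d],\qquad I\to N\to\tau^{>-d}V\to I[1].
\]
The second shows that $I\in\cD^{>-d}$. Applying (2) to each triangle in turn, we
obtain $I\in\cE$ and then $\tau^{>-d}V\in\cE$.

Finally, suppose that $S\oplus S'\in\cE$ and $S\in\cD^{\leq-j}$, where
$0\leq j\leq d$. We prove that $S\in\cE$ by descending induction on $j$. If
$j=d$, then $S=0$. Otherwise, (3) applied to the endomorphism $0\oplus\id$ of
$S\oplus S'$ gives $S\oplus\tau^{>-d}(S[1])\in\cE$. The second summand lies in
$\cE$ by induction. The cone of its inclusion is $S$, so $S\in\cE$ by (2).
\end{proof}

\begin{theorem}\label{thm:morita}
The functor $G$ induces an isomorphism $\sA\cong\Hfp(\sB)$ in $\hqe$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ff}, it remains to show that $\cE$ consists of the
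finitely presented modules.

We prove by induction on $n$ that $\tau^{>-d}L\in\cE$ for all $L\in\cK_n$. For
$n=0$, this holds because $\cE$ contains the representable modules and is closed
under finite direct sums and summands. For $n>0$, write $L$ as the cone of a
morphism $L'\to P$ with $L'\in\cK_{n-1}$ and $P\in\add\sB$. As $P\in\cD^{>-d}$,
this morphism factors through some $u\colon\tau^{>-d}L'\to P$, whose source and
target lie in $\cE$. The octahedral axiom gives a morphism $L\to\Cone u$ with
cocone $(\tau^{\leq-d}L')[1]$. Hence
$\tau^{>-d}L\cong\tau^{>-d}\Cone u$, which lies in $\cE$ by
Lemma~\ref{lem:closure}(3).

Conversely, let $M_0\in\cE$. Iterating \eqref{eq:syz} and applying
Lemma~\ref{lem:Gexact}, we obtain triangles
\begin{equation}\label{eq:res}
M_{j+1}\to P_j\to M_j\to M_{j+1}[1]\qquad(0\leq j\leq d)
\end{equation}
with $P_j\in\add\sB$ and $M_{j+1}\in\Hd(\sB)$. Thus
$M_0\in\cK_d*\{M_{d+1}[d+1]\}$, so there is a triangle
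\[
M_{d+1}[d]\to L\to M_0\to M_{d+1}[d+1]
\]
with $L\in\cK_d$. Since $M_{d+1}[d]\in\cD^{\leq-d}$ and $M_0\in\cD^{>-d}$, we
conclude that $M_0\cong\tau^{>-d}L$.
\end{proof}

\begin{remark}\label{rem:fp}
In \cite[Definition~2.16]{Moc26}, finite presentation of $M_0\in\Hd(\sB)$ is
defined by the existence of triangles \eqref{eq:res}. The last paragraph of the
proof shows that all objects of $\cE$ satisfy this condition, and that it implies
the condition of Definition~\ref{def:fp}. So the two definitions agree whenever
$\sB$ is progenerating. The $P_j$ constructed there are finite direct sums of
representable modules, so it also makes no difference whether summands are
allowed in the definition of $\cK_d$.
\end{remark}

\end{document}
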